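\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ze}{\zeta}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
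\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Sloc}{\cS_{n+1}^{\mathrm{local}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Solutions of tt*-Toda as a symplectic groupoid]{The solution space of the tt*-Toda equations:\\ symplectic groupoids\\ and Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guest and Ho have shown that the space of allowable monodromy data of the tt*-Toda equations of type $A_n$ is a real symplectic groupoid. We prove, for every simple Lie algebra, that the space of real meromorphic solutions is itself such a groupoid: the monodromy map identifies it, together with the symplectic form of the Toda system, with the fixed point set of two involutions of the universal centralizer. We also show that its connected components are classified by the Galois cohomology of a split real group. The space is connected precisely in types $A$ and $C$. In type $A$ this confirms an expectation of Guest and Ho.
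\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a simply connected complex simple Lie group of rank $l$. The tt*-Toda equations for $G$, as formulated by Guest and Ho in \cite{GH19}, are
\begin{equation}\label{ost}
2w_{t\bar t}=-\sum_{i=0}^l q_i\,e^{-2\al_i(w)}H_i,
\qquad w=w(|t|),\quad \si(w)=w.
\end{equation}
Here $\al_1,\dots,\al_l$ are the simple roots, $-\al_0=\sum_{i\ge1}q_i\al_i$ is the highest root, $q_0=1$, and $H_i$ is dual to $\al_i$. The function $w$ takes values in the real span of the $H_i$, on which $\si$ acts as the opposition involution. For $G=\SL_{n+1}\C$ one obtains the system
\[
2(w_i)_{t\bar t}=e^{2(w_i-w_{i-1})}-e^{2(w_{i+1}-w_i)},\qquad w_i+w_{n-i}=0
\]
of Cecotti and Vafa \cite{CV91}.

These equations describe isomonodromic deformations (\cite{Du93}). The monodromy data of a solution reduces to a pair $(E,M)$ of commuting elements of $G$ with $M$ regular, that is, to a point of the universal centralizer $\cZ$. For $G=\SL_{n+1}\C$, Guest and Ho \cite{GH26} introduced the set $\Sloc\subset\cZ$ of pairs which are compatible with the symmetries of the equations. Their main theorem (\cite{GH26}, Corollary 4.24) says that $\Sloc$ is a real symplectic groupoid. It is a theorem about matrices. The problem of characterizing the points of $\Sloc$ in terms of solutions is left open for $n>1$, and so is the expected connectedness of $\Sloc$ (\cite{GH26}, Remarks 3.2 and 3.3). We shall treat both questions, for every $G$.

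First we must say which solutions are to be counted. Let $T\cong(\C^\ast)^l$ be the maximal torus, and put $y=|t|^2$ and $g=e^{2w}\in T$. The differential equation in (\ref{ost}) becomes
\begin{equation}\label{toda}
y\,g_y\,g^{-1}=p,\qquad p_y=-\sum_{i=0}^l q_i\,\al_i(g)^{-1}H_i,
\end{equation}
where roots are now regarded as characters of $T$. This is a non-autonomous Hamiltonian system for the canonical form $(dp\wedge g^{-1}dg)$. By a {\em meromorphic solution} we mean a solution whose $l$ coordinates are nonzero meromorphic functions near the positive real $y$-axis. It is {\em regular} at the points where no coordinate has a zero or pole. We call it {\em real} if its values at the regular points of that axis lie in
\[
T_\R=\{g\in T \mid g\text{ has real coordinates and }\si(g)=g\}\cong(\R^\ast)^r.
\]
Let $\Sol_G$ be the set of real meromorphic solutions. The local solutions of (\ref{ost}) correspond to solutions of (\ref{toda}), on intervals, with values in the identity component of $T_\R$. The other components are reached when $g$ passes through a pole.

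Our first result (Theorems \ref{RH} and \ref{symp}) is that monodromy gives a bijection from the set of all meromorphic solutions onto $\cZ$, and that the holomorphic symplectic form of $\cZ$ corresponds to $\frac{2\pi\ii}{h}(dp\wedge g^{-1}dg)$, where $h$ is the Coxeter number. Our main result (Theorem \ref{main}) is that $\Sol_G$, with its canonical symplectic form, is a real symplectic groupoid over the space $\R^r$ of Stokes data. It is isomorphic to the fixed point set $\cS_G$ of two involutions of $\cZ$, and $\cS_G$ is $\Sloc$ when $G=\SL_{n+1}\C$.

We then determine the connected components (Theorem \ref{components}):
\[
\pi_0(\Sol_G)\cong H^1(\R,G_0).
\]
Here $G_0$ is the split simply connected real group of the same type as $G$, except that $D_{2k+1}$ is replaced by $B_{2k}$ and $E_6$ by $F_4$. In particular $\Sloc$ is connected for all $n$, whereas $\Sol_G$ is disconnected in every type other than $A$ and $C$. The components are detected by the connection matrix $E$. It always satisfies the ``$c$-reality'' condition which was omitted from the definition of $\Sloc$ (Proposition \ref{creal}), and this condition says that $E$ is a Galois cocycle.

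One can ask further which real meromorphic solutions enter the identity component of $T_\R$ for some $y$. All of them do when $G=\SL_3\C$, and we give obstructions in other cases (section \ref{positive}), but we do not have a general criterion. Nor do we discuss the asymptotics of solutions.

We end with some comments on earlier work. For $\SL_2\C$ the bijection, its real version, and a description of the surface $\cS_G$ are due to Guest and Hertling \cite{GHe17}. In type $A_n$ the solutions which are smooth near $t=0$ or near $t=\infty$ were treated by Guest, Its and Lin \cite{GIL}, and symplectic aspects of the former by Odoi \cite{Od22}. The Stokes data for general $G$ was found in \cite{GH19}. The universal centralizer also appears as a space of Stokes data in the work of Jin and Yun \cite{JY26}.

The general theory of isomonodromy gives a Riemann--Hilbert correspondence for connections on possibly nontrivial bundles, its symplectic nature (Boalch \cite{Bo01}, \cite{Bo07}), and the Painlev\'e property (Malgrange \cite{Ma83}). To obtain a solution of (\ref{toda}) from {\em every} point of $\cZ$, one needs in addition that no isomonodromic family consists entirely of nontrivial bundles. This is Proposition \ref{generic}. We prove it by a loop group factorization in the style of \cite{DPW98}, together with the transversality argument familiar for opers. Theorem \ref{symp} is an instance of Boalch's principle. We prove it directly, by a contour argument of the kind used in \cite{BK21}, in order to identify the two forms.

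The Weyl group action on signs at the poles of the autonomous indefinite Toda lattice was studied by Casian and Kodama (\cite{CK01}, \cite{Ko02}). The description of $H^1(\R,G_0)$ by Weyl group orbits is due to Borel--Serre and Borovoi; see \cite{BE16}. Theorem \ref{components} rests on the fact that these two actions are the same.

\section{Monodromy data}\label{mon}

We set up the monodromy data for complex initial values and arbitrary $G$. Sections \ref{form}--\ref{steinberg} follow \cite{GH19}, in a slightly different gauge. We use matrix notation throughout.

\subsection{The connection form.}\label{form}

Let $\fg,\ft$ be the Lie algebras of $G,T$, and let $(\ ,\ )$ be the positive multiple of the Killing form for which $(H_i,\ )=\al_i$. Choose root vectors with $(e_\al,e_{-\al})=1$ such that
\[
\theta(e_\al)=e_\al,\qquad \rho(e_\al)=-e_{-\al}
\]
define conjugate-linear involutions of $\fg$. They give a split and a compact real form, respectively. Let $\nu$ be the permutation of $\{0,\dots,l\}$ induced by the opposition involution. It is nontrivial only in types $A_n$ ($n\ge2$), $D_{2k+1}$ and $E_6$, and it has $r$ orbits on $\{1,\dots,l\}$. Hitchin's involution $\si$ of $\fg$ satisfies
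\[
\si(e_{\pm\al_i})=-e_{\pm\al_{\nu(i)}}\qquad(0\le i\le l).
\]
It commutes with $\theta$ and $\rho$, and $c=\si\rho$ defines a split real form (\cite{Hi92}; \cite{GH19}, section 3.1). We use the same letters for the involutions of $G$. Thus $T_\R=T^{\si,\theta}$, and we write $\ft_\R$ for its Lie algebra.

Define $x_0\in\ft$ by $\al_i(x_0)=1$ for $1\le i\le l$, and put
\[
\om=e^{2\pi\ii/h},\qquad P=\exp(2\pi\ii x_0/h),\qquad
\La_\pm=\sum_{i=0}^l\sqrt{q_i}\,e_{\pm\al_i}.
\]
Then $P^h$ is central, the centralizer of $P$ is $T$, and
\begin{gather*}
\Ad_P\La_\pm=\om^{\pm1}\La_\pm,\quad
\si\La_\pm=-\La_\pm,\quad
\theta\La_\pm=\La_\pm,\quad
c\La_\pm=\La_\mp,\\
[\La_+,\Ad_g\La_-]=\textstyle\sum_{i=0}^l q_i\,\al_i(g)^{-1}H_i\qquad(g\in T).
\end{gather*}
By Kostant \cite{Ko59}, $\La_+$ is regular semisimple. Its centralizer $\ft'$ is a Cartan subalgebra, which contains $\La_-$, is normalized by $P$, and satisfies $\ft\cap\ft'=0$. As $\La_-=-\rho\La_+$, the commuting operators $\ad\La_\pm$ are adjoint to each other. Hence
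\begin{equation}\label{conj}
\be(\La_-)=\overline{\be(\La_+)}\quad\text{for each root $\be$ of }(\fg,\ft').
\end{equation}

For $y>0$ and $(g,p)\in T\times\ft$ we consider the connection form $A\,d\ze/\ze$ and the linear system
\begin{equation}\label{lin}
\ze\Phi_\ze=A\Phi,\qquad A(\ze)=-\ze^{-1}\La_+-p+y\ze\Ad_g\La_- .
\end{equation}
Its solutions are $G$-valued functions on the universal cover of $\C^\ast$, where multiplication by $\om$ increases the argument by $2\pi/h$. It has the cyclic symmetry $\Ad_PA(\om\ze)=A(\ze)$. For $\SL_{n+1}\C$ the substitution $\Phi=e^w\Psi$ gives the system used in \cite{GH26}.

\subsection{The Stokes matrices.}\label{stokes}

The exponent of formal monodromy at either pole is, up to sign, the $\ft'$-component of $p$. This is fixed by $\Ad_P$, so it lies in $\ft\cap\ft'=0$. Therefore (\ref{lin}) has unique formal solutions of the form
\begin{equation}\label{formal}
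(1+O(\ze))\,e^{\La_+/\ze}\ \text{ at }0,\qquad
g\,(1+O(\ze^{-1}))\,e^{y\ze\La_-}\ \text{ at }\infty.
\end{equation}
The {\em singular direction} of a root $\be$ of $\ft'$ is $\arg(-\be(\La_+))$, taken modulo $2\pi$. It is the direction of fastest decay of $e^{\be(\La_+)/\ze}$ at $0$, and by (\ref{conj}) also that of $e^{y\ze\be(\La_-)}$ at $\infty$. For nonsingular directions $\phi',\phi\in\R$ with $0<\phi-\phi'\le\pi$, let $U(\phi',\phi)$ be the unipotent group whose roots are those with singular direction in $(\phi',\phi)$.

We use the following standard facts (see \cite{Bo02} for $G$-valued systems). For each nonsingular $\phi$ there are unique solutions $\Phi^0_\phi,\Phi^\infty_\phi$ which have the expansions (\ref{formal}) in a sector $|\arg\ze-\phi|<\frac\pi2+\epsilon$. We call them the canonical solutions. They depend analytically on $(y,g,p)$, holomorphically in $(g,p)$, and the expansions are locally uniform in these parameters. Moreover
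\[
(\Phi^\bullet_\phi)^{-1}\Phi^\bullet_{\phi'}\in U(\phi',\phi)\qquad(\bullet=0,\infty).
\]

By uniqueness and the cyclic symmetry,
$P\Phi^\bullet_\phi(\om\ze)P^{-1}=\Phi^\bullet_{\phi-2\pi/h}(\ze)$. It follows that
\begin{equation}\label{defM}
P\,\Phi^\bullet_\phi(\om\ze)=\Phi^\bullet_\phi(\ze)\,M^\bullet_\phi
\quad\text{with}\quad
M^\bullet_\phi\in\Sigma_\phi:=U(\phi-\tfrac{2\pi}h,\phi)\,P.
\end{equation}

\subsection{The Steinberg cross section.}\label{steinberg}

A Steinberg cross section is a set $U_1n_1\cdots U_ln_l$, where the $U_i$ are the root groups of a system of simple roots and the $n_i$ represent the corresponding reflections. By \cite{St65}, it consists of regular elements, it meets each regular conjugacy class exactly once and transversally, and the fundamental characters $\chi_1,\dots,\chi_l$ map it isomorphically onto $\C^l$. We recall the proof of the next result in our conventions.

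\begin{proposition}[\cite{GH19}]\label{stein}
$\Sigma_\phi$ is a Steinberg cross section.
\end{proposition}

\begin{proof}
Call a root of $\ft'$ positive if its singular direction lies in $(\phi-\pi,\phi)$. The Weyl group element $\delta$ represented by $P$ rotates singular directions by $-2\pi/h$. So the roots of $U(\phi-\frac{2\pi}h,\phi)$ are the positive roots $\be$ with $\delta^{-1}\be<0$. There are $l$ of them, as there are $lh$ roots in all. Thus $\delta$ has length $l$. It fixes no nonzero vector, because $\ft\cap\ft'=0$, so a reduced word for $\delta$ contains each simple reflection exactly once. Write $P=n_1\cdots n_l$ accordingly. Moving the $n_i$ to the right in $U_1n_1\cdots U_ln_l$ gives $\Sigma_\phi$.
\end{proof}

\subsection{The connection matrix.}\label{conn}

Define $E_\phi\in G$ by $\Phi^\infty_\phi=\Phi^0_\phi E_\phi$. With the formal solutions (\ref{formal}) no further normalization is needed.

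\begin{proposition}\label{EM}
We have $M^0_\phi=M^\infty_\phi$. This element $M_\phi$ commutes with $E_\phi$, and the conjugacy class of the pair $(E_\phi,M_\phi)$ is independent of $\phi$.
\end{proposition}

\begin{proof}
From (\ref{defM}) we get $M^\infty_\phi=E_\phi^{-1}M^0_\phi E_\phi$. Both $M^0_\phi$ and $M^\infty_\phi$ lie in $\Sigma_\phi$, so they are equal, and commute with $E_\phi$.

For the last statement it suffices to take $\phi-\frac{2\pi}h<\phi'<\phi$. Write $\Phi^\bullet_{\phi'}=\Phi^\bullet_\phi K_1^\bullet$ and $\Phi^\bullet_{\phi-2\pi/h}=\Phi^\bullet_{\phi'}K_2^\bullet$. Then $K_1^0K_2^0=M_\phi P^{-1}=K_1^\infty K_2^\infty$. The groups $U(\phi',\phi)$ and $U(\phi-\frac{2\pi}h,\phi')$ intersect trivially, so $K_1^0=K_1^\infty$. Conjugation by the inverse of this element takes $(E_\phi,M_\phi)$ to $(E_{\phi'},M_{\phi'})$.
\end{proof}

\section{The space of monodromy data}\label{data}

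In this section we define $\cS_G$ and show that it is a symplectic groupoid. This is short if one works with conjugacy classes of pairs.

\subsection{The universal centralizer.}\label{uc}

Fix a nonsingular direction $\phi$, and put $\Sigma=\Sigma_\phi$. The universal centralizer is
\[
\cZ=\{(E,M)\in G\times\Sigma\mid EM=ME\}.
\]
By Proposition \ref{EM} we have, for each $y>0$, a holomorphic monodromy map
\[
\mu_y:T\times\ft\to\cZ,\qquad (g,p)\mapsto(E_\phi,M_\phi).
\]

For $\fg$-valued $1$-forms $a,b$ we write $(a\wedge b)$ for the $2$-form $(u,v)\mapsto(a(u),b(v))-(a(v),b(u))$. Note that $(a\wedge b)=-(b\wedge a)$. Regard $(E,M)\in G\times G$ as an arrow from $M$ to $EME^{-1}$. On this groupoid the $2$-form
\begin{equation}\label{amm}
\tfrac12\big(\Ad_M(E^{-1}dE)\wedge E^{-1}dE\big)
+\tfrac12\big(E^{-1}dE\wedge(M^{-1}dM+dM\,M^{-1})\big)
\end{equation}
is multiplicative (\cite{AMM98}, \cite{Xu04}). That is, its pullback by the product map is the sum of its pullbacks from the two factors. Let $\Om$ be its restriction to $\cZ$.

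\begin{theorem}[\cite{GH26}, Theorem 4.12]\label{ghz}
With the form $\Om$ and the product $(E_1,M)(E_2,M)=(E_1E_2,M)$, the universal centralizer is a holomorphic symplectic groupoid $\cZ\rra\Sigma$, of dimension $2l$.
\end{theorem}

The centralizer of a regular element of $G$ is abelian. Hence a commuting pair $(E,M)$ with $M$ regular is conjugate to exactly one point of $\cZ$, which we denote by $[E,M]$. This point depends holomorphically on the pair, since conjugation $G\times\Sigma\to G$ is a submersion.

The points with $M$ semisimple form a dense open subset of $\cZ$, because $\cZ\to\Sigma$ is a submersion. Near such a point we can write
\begin{equation}\label{diag}
E=C\se C^{-1},\qquad M=C\sm C^{-1}
\end{equation}
with holomorphic functions $C\in G$ and $\se,\sm\in T$.

\begin{lemma}\label{abelian}
In this notation $\Om=(\se^{-1}d\se\wedge\sm^{-1}d\sm)$.
\end{lemma}

\begin{proof}
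In the groupoid $G\times G$ we have $(E,M)(C,\sm)=(C,\sm)(\se,\sm)$. By multiplicativity, (\ref{amm}) has the same pullback by $(E,M)$ as by $(\se,\sm)$. The latter is the stated form.
\end{proof}

\subsection{The space $\cS_G$.}\label{space}

\begin{definition}\label{defS}
Define $\bsi,\bth:\cZ\to\cZ$ by
\[
\bsi(E,M)=[\si(E),\si(M)],\qquad \bth(E,M)=[\theta(E),\theta(M)^{-1}].
\]
Let $\cS_G$ be their common fixed point set, and $\cM_G$ its image in $\Sigma$.
\end{definition}

For $\SL_{n+1}\C$, the involutions of \cite{GH26}, Definition 3.6, send $(E,M)$ to pairs which are conjugate to $(E^{-T},M^{-T})$ and $(\bar E,\bar M^{-1})$. So the map $[\ ,\ ]$ identifies $\Sloc$ with $\cS_G$. It respects the products and, by Lemma \ref{abelian}, the symplectic forms.

\begin{proposition}\label{groupoid}
$(\cS_G\rra\cM_G,\ \im\Om)$ is a real symplectic groupoid. Its base is the affine space $\R^r$ given by $\chi_i=\chi_{\nu(i)}\in\R$.
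\end{proposition}

\begin{proof}
As $\si,\theta$ are commuting involutions of $G$, the maps $\bsi,\bth$ are commuting involutive automorphisms of the Lie groupoid $\cZ$. By Lemma \ref{abelian}, $\bsi^\ast\Om=\Om$ and $\bth^\ast\Om=-\bar\Om$ on a dense set, hence everywhere. So both preserve the real symplectic form $\im\Om$. The fixed point set of a finite group of symplectomorphisms is a symplectic submanifold. Here it is also a subgroupoid, it contains the units over the fixed points of $\Sigma$, and averaging of tangent vectors shows that its source map is a submersion. The description of the base follows from $\chi_i(\si M)=\chi_{\nu(i)}(M)$ and $\chi_i(\theta(M)^{-1})=\overline{\chi_{\nu(i)}(M)}$.
\end{proof}

\begin{proposition}\label{equiv}
$\mu_y(\si g,\si p)=\bsi\mu_y(g,p)$ and $\mu_y(\theta g,\theta p)=\bth\mu_y(g,p)$.
\end{proposition}

\begin{proof}
The functions $\si(\Phi^\bullet_\phi(e^{\pi\ii}\ze))$ are the canonical solutions for $(\si g,\si p)$ in the direction $\phi-\pi$. As $\si(P)=P$, their data is $(\si E,\si M)$. The functions $\theta(\Phi^\bullet_\phi(\bar\ze))$ are the canonical solutions for $(\theta g,\theta p)$ in the direction $-\phi$. As $\theta(P)=P^{-1}$ and $P^{-1}\Phi^\bullet_\phi(\om^{-1}\bar\ze)=\Phi^\bullet_\phi(\bar\ze)M^{-1}$, their data is $(\theta E,\theta(M)^{-1})$. Now apply the last statement of Proposition \ref{EM}.
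\end{proof}

\section{Main results}\label{results}

We shall invert the monodromy map by means of a factorization problem, so we begin with the facts about loop groups which are needed.

\subsection{Loop groups.}\label{loops}

Let $\cL$ be the group of smooth loops $\ga:S^1\to G$ such that
\begin{equation}\label{twist}
P\ga(\om\ze)P^{-1}=\ga(\ze).
\end{equation}
Let $\cL_+$ and $\cL_-$ be the subgroups of loops which extend holomorphically to $|\ze|<1$ and to $1<|\ze|\le\infty$, and let $\fL_\pm$ be their Lie algebras. The value of such a loop at $0$ or $\infty$ commutes with $P$, so it lies in $T$.

The map $\ga\mapsto\ze^{x_0}\ga\,\ze^{-x_0}$ identifies $\cL$ with the ordinary loop group of $G$ in the variable $\ze^h$, and $\cL_\pm$ with opposite Iwahori subgroups. The simple affine root vectors of $\fL_+$ are $\ze e_{-\al_i}$, $0\le i\le l$. The Birkhoff decomposition (\cite{PS86}, section 8.7) therefore says the following.

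(B1) $\cL$ is the disjoint union of the double cosets $\cL_+u\cL_-$, where $u$ runs over representatives of the affine Weyl group. They are locally closed submanifolds, and a smooth curve in $\cL_+u\cL_-$ can be written as $b_+ub_-$ with smooth curves $b_\pm$ in $\cL_\pm$.

(B2) The big cell $\cL_+\cL_-$ is open. Each of its elements is uniquely of the form $\ga_+^{-1}\ga_-$ with $\ga_\pm\in\cL_\pm$ and $\ga_+(0)=1$, and the factors depend holomorphically on the element.

\subsection{The Riemann--Hilbert correspondence.}\label{rh}

Consider the two model equations (cf.\ \cite{FG09}, \cite{GH19})
\[
\ze L_\ze=(-\ze^{-1}\La_+-\la)L,\qquad \ze L_\ze=(\ze\La_--\la)L\qquad(\la\in\ft).
\]
Section \ref{stokes} applies to the first at $0$ and to the second at $\infty$. Let $L^0\sim e^{\La_+/\ze}$ and $L^\infty\sim e^{\ze\La_-}$ be their canonical solutions in the direction $\phi$.

\begin{lemma}\label{model}
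For each $M\in\Sigma$ there is a $\la\in\ft$ such that $PL^\bullet(\om\ze)=L^\bullet(\ze)M$ for $\bullet=0,\infty$.
\end{lemma}

\begin{proof}
For any $\la$, the relation holds with some $M^\bullet\in\Sigma$ in place of $M$, by (\ref{defM}). The element $M^\bullet$ is conjugate to $PL^\bullet(\om\ze)L^\bullet(\ze)^{-1}$ for every $\ze$. As $\ze$ tends to the simple pole, the coefficient matrix tends to $-\la$, so this product tends to $P\exp(-2\pi\ii\la/h)$. Choose $\la$ so that this element of $T$ has the same fundamental characters as $M$. Then so does $M^\bullet$, and $M^\bullet=M$ by Proposition \ref{stein}.
\end{proof}

Now fix $(E,M)\in\cZ$, choose $\la$ as in the lemma, and put
\[
\ga_y(\ze)=L^0(\ze)\,E\,L^\infty(y\ze)^{-1}.
\]
Since $EM=ME$, this satisfies (\ref{twist}). As $P^h$ is central, it is single-valued on $\C^\ast$. Thus $\ga_y$ is a curve in $\cL$, which is holomorphic in $\log y\in\C$.

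\begin{proposition}\label{factor}
(i) For $y>0$, the point $(E,M)$ lies in the image of $\mu_y$ if and only if $\ga_y$ lies in the big cell. In that case it has exactly one preimage $(g,p)$, and $g=\ga_-(\infty)$.

(ii) As a function of $y$, this $(g,p)$ satisfies (\ref{toda}).
\end{proposition}

\begin{proof}
(i) Suppose that $\mu_y(g,p)=(E,M)$. Define $\ga_\pm$ by
\begin{equation}\label{phis}
\Phi^0_\phi(\ze)=\ga_+(\ze)L^0(\ze),\qquad
\Phi^\infty_\phi(\ze)=\ga_-(\ze)L^\infty(y\ze).
\end{equation}
Both satisfy (\ref{twist}), by (\ref{defM}) and Lemma \ref{model}. We have $\ga_+\to1$ as $\ze\to0$, and $\ga_-\to g$ as $\ze\to\infty$, in a sector of angle greater than $\pi\ge2\pi/h$. By (\ref{twist}) this holds in all directions. Hence $\ga_\pm\in\cL_\pm$, and $\ga_y=\ga_+^{-1}\ga_-$ is the factorization of (B2). Its uniqueness shows that $(E,M)$ determines $g$ and $\Phi^0_\phi$, hence also $p$.

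Conversely, let $\ga_y=\ga_+^{-1}\ga_-$ be as in (B2), and put $g=\ga_-(\infty)$. The factors extend holomorphically over $\C^\ast$, because $\ga_y$ does. Define $\Phi^0_\phi,\Phi^\infty_\phi$ by (\ref{phis}). Then $\Phi^\infty_\phi=\Phi^0_\phi E$, so they have the same logarithmic derivative
\begin{align*}
A&=\ze(\ga_+)_\ze\ga_+^{-1}+\Ad_{\ga_+}(-\ze^{-1}\La_+-\la)\\
 &=\ze(\ga_-)_\ze\ga_-^{-1}+\Ad_{\ga_-}(y\ze\La_--\la).
\end{align*}
By Liouville's theorem, $A=-\ze^{-1}\La_+-p+y\ze\Ad_g\La_-$ for some $p\in\fg$. By (\ref{twist}), $p$ is fixed by $\Ad_P$, so $p\in\ft$. The functions (\ref{phis}) have the expansions (\ref{formal}), so they are the canonical solutions, and $\mu_y(g,p)=(E,M)$.

(ii) In the same way, the two functions (\ref{phis}) satisfy $y\Phi_y=B\Phi$ with
\[
B=y(\ga_+)_y\ga_+^{-1}=y(\ga_-)_y\ga_-^{-1}+\Ad_{\ga_-}(y\ze\La_--\la).
\]
The first expression vanishes at $\ze=0$, so $B=y\ze\Ad_g\La_-$. The compatibility condition $yA_y-\ze B_\ze+[A,B]=0$ reads
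\[
-y\big(p_y+[\La_+,\Ad_g\La_-]\big)+[\,yg_yg^{-1}-p,\ B\,]=0.
\]
The two terms have degrees $0$ and $1$ in $\ze$, and no nonzero element of $\ft$ commutes with $B$. This gives (\ref{toda}).
\end{proof}

The next result needs no genericity assumption on $(E,M)$.

\begin{proposition}\label{generic}
The loop $\ga_y$ lies in the big cell for all $\log y$ outside a discrete subset of $\C$, and $\ga_-(\infty)$ is meromorphic in $\log y$.
\end{proposition}

\begin{proof}
By (B1), the $\log y$-plane is a countable union of locally closed sets, on each of which the double coset of $\ga_y$ is constant. By Baire's theorem one of them contains a disc. Along a horizontal segment in this disc, write $\ga_y=b_+ub_-$. From the definition of $\ga_y$ we have $\ga_y^{-1}\,y\partial_y\ga_y=-(y\ze\La_--\la)$, and therefore
\[
\Ad_{b_-}(y\ze\La_--\la)\in\Ad_{u^{-1}}\fL_++\fL_-.
\]
Modulo $\fL_-$, the left side is $y\ze\Ad_{b_-(\infty)}\La_-$. As $b_-(\infty)\in T$, it has a nonzero component along every simple affine root vector $\ze e_{-\al_i}$. If $u$ were nontrivial, it would make some simple affine root negative, and all elements of the right side would have zero component along that root. So $u$ is trivial, and $\ga_y$ lies in the big cell on the disc.

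Embed $G$ in some $\SL_N\C$. Let $\pi_+$ be the projection of matrix-valued $L^2$ functions on $S^1$ onto the space $\mathcal H$ spanned by the positive powers of $\ze$. Writing $\ga_+=1+f$ with $f\in\mathcal H$, we can express the factorization as
\[
\pi_+(f\ga_y)=-\pi_+(\ga_y).
\]
The Toeplitz operator $f\mapsto\pi_+(f\ga_y)$ on $\mathcal H$ is Fredholm, and holomorphic in $\log y$. On the disc it has the inverse $f\mapsto\pi_+(f\ga_-^{-1})\ga_+$. By the analytic Fredholm theorem it is invertible outside a discrete set, with meromorphic inverse. Thus $\ga_+$ and $\ga_-=\ga_+\ga_y$ continue meromorphically to all $\log y$. Outside the discrete set they extend holomorphically across $|\ze|=1$, as $\ga_y$ is holomorphic and invertible there. By the identity theorem they still take values in $G$ and satisfy (\ref{twist}).
\end{proof}

\begin{theorem}\label{RH}
(i) The maps $\mu_y$, $y>0$, are open holomorphic embeddings, and their images cover $\cZ$.

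(ii) Every solution of (\ref{toda}) on a positive interval extends to a meromorphic solution. The point $\mu_y(g(y),p(y))$ is the same for all regular $y>0$.

(iii) The resulting map from the set of meromorphic solutions to $\cZ$ is a bijection.
\end{theorem}

\begin{proof}
By Proposition \ref{factor}, $\mu_y$ is an injective holomorphic map between manifolds of dimension $2l$, hence an open embedding. The images cover $\cZ$ by Proposition \ref{generic}.

The two propositions attach to each $z\in\cZ$ a meromorphic solution $(g_z,p_z)$, with $\mu_y(g_z(y),p_z(y))=z$ for all $y>0$ outside a discrete set. In particular $z\mapsto g_z$ is injective. Let $(g,p)$ be any solution which is regular at $y_0$, and put $z=\mu_{y_0}(g(y_0),p(y_0))$. By Proposition \ref{factor}(i), $(g_z,p_z)$ has the same initial values at $y_0$, so $g=g_z$. This proves (ii) and (iii).
\end{proof}

\subsection{The symplectic form.}\label{sympform}

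\begin{theorem}\label{symp}
For every $y>0$ we have $\mu_y^\ast\Om=\frac{2\pi\ii}{h}\,(dp\wedge g^{-1}dg)$.
\end{theorem}

\begin{proof}
We write $d$ for the exterior derivative on $T\times\ft$, and a prime for $\partial/\partial\ze$. Put $\phi_k=\phi-2\pi k/h$, $\Phi_k^\bullet=\Phi^\bullet_{\phi_k}$ and $E_k=E_{\phi_k}$. By the cyclic symmetry and Proposition \ref{EM}, at both poles we have
\[
\Phi^\bullet_{k+1}=\Phi^\bullet_kQ_k,\qquad Q_k=P^kMP^{-k-1}\in U(\phi_{k+1},\phi_k).
\]
Hence $E_kQ_k=Q_kE_{k+1}$. Introduce the $\fg$-valued $1$-forms
\[
a_k=dQ_k\,Q_k^{-1},\qquad b_k=dE_k\,E_k^{-1},\qquad Y_k^\bullet=(\Phi_k^\bullet)^{-1}d\Phi_k^\bullet .
\]
They satisfy
\begin{gather}
Y^\bullet_{k+1}=\Ad_{Q_k}^{-1}(Y^\bullet_k+a_k),\qquad
Y^\infty_k=\Ad_{E_k}^{-1}(Y^0_k+b_k),\label{jumps}\\
b_k+\Ad_{E_k}a_k=a_k+\Ad_{Q_k}b_{k+1}.\label{square}
\end{gather}
For $R>0$ let $\ze_k$ be the point with modulus $R$ and argument $\phi_k-\pi/h$. Consider the $2$-forms
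\[
I^\bullet=\sum_{k \bmod h}\Big\{\int_{\ze_{k-1}}^{\ze_k}\big(Y_k^\bullet\wedge (Y_k^\bullet)'\big)\,d\ze
+\big(a_k\wedge Y_k^\bullet(\ze_k)\big)\Big\}.
\]
The summands have period $h$ in $k$, and the arcs make up a clockwise circle. By (\ref{jumps}), the $(k+1)$-th integrand minus the $k$-th is $(a_k\wedge Y_k^\bullet)'$. So $I^\bullet$ does not depend on $R$. We compute $I^\infty-I^0$ in two ways.

{\em (a) At the poles.} Put $X=d\Phi^\bullet_k\,(\Phi^\bullet_k)^{-1}$. Since $\ze (Y_k^\bullet)'=\Ad_{\Phi_k^\bullet}^{-1}dA$, the integrand is $(X\wedge dA)\,d\ze/\ze$. The second term is $(\Ad_{\Phi_k^\bullet}a_k\wedge X)$ at $\ze_k$. It tends to zero as $\ze_k$ approaches the pole. Indeed $X$ is bounded, and $\Ad_{\Phi_k^\bullet}a_k$ decays exponentially, because the singular directions of the roots in $a_k$ differ from $\arg\ze_k$ by less than $\pi/h\le\pi/2$.

At $0$ we have $X=O(\ze)$ and $dA=O(1)$, so $I^0=0$.

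At $\infty$ write $\Phi_k^\infty\sim g(1+\xi/\ze+\cdots)e^{y\ze\La_-}$. Equation (\ref{lin}) gives $y[\La_-,\xi]=p$. With $\kappa=g^{-1}dg$ we have
\[
\Ad_g^{-1}X=\kappa+\ze^{-1}d\xi+O(\ze^{-2}),\qquad
\Ad_g^{-1}dA=y\ze[\kappa,\La_-]-dp .
\]
Now $(\kappa\wedge[\kappa,\La_-])=0$, as $\ft$ is orthogonal to the root spaces, and $y(d\xi\wedge[\kappa,\La_-])=(dp\wedge\kappa)$. Thus $(X\wedge dA)=2(dp\wedge\kappa)+O(\ze^{-1})$, and
\begin{equation}\label{first}
I^\infty-I^0=-4\pi\ii(dp\wedge\kappa).
\end{equation}

{\em (b) On a common circle.} By (\ref{jumps}), the $k$-th integrands of $I^\infty$ and $I^0$ differ by $(b_k\wedge Y_k^0)'$. So the point $\ze_k$ contributes
\[
\Xi_k=(b_k\wedge Y^0_k)-(b_{k+1}\wedge Y^0_{k+1})+\big(a_k\wedge(Y_k^\infty-Y_k^0)\big)
\]
to $I^\infty-I^0$. When we substitute (\ref{jumps}), the terms containing $Y^0_k$ cancel by (\ref{square}). What remains is
\[
\Xi_k=(\Ad_{E_k}a_k\wedge b_k)-(\Ad_{Q_k}b_{k+1}\wedge a_k).
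\]

As $\mu_y$ is open, it suffices to work where $M$ is semisimple. Take $C,\se,\sm$ as in (\ref{diag}), and put $C_0=C$ and $C_{k+1}=Q_k^{-1}C_k$. Then $E_k=C_k\se C_k^{-1}$. Let $v_k=C_k^{-1}dC_k$ and $\eta=\se^{-1}d\se$. The operator $\Ad_{C_k}^{-1}$ takes $a_k$, $b_k$ and $\Ad_{Q_k}b_{k+1}$ to
\[
v_k-v_{k+1},\qquad \eta+v_k-\Ad_\se v_k,\qquad \eta+v_{k+1}-\Ad_\se v_{k+1},
\]
respectively. Expanding, we find that
\[
\Xi_k=\Theta_k-\Theta_{k+1},\qquad\text{where}\quad
\Theta_k=(\Ad_\se v_k\wedge v_k)+2(v_k\wedge\eta).
\]
Since $Q_0\cdots Q_{h-1}=M^hP^{-h}$, we have $C_h=C\sm^{-h}P^h$, and so
\[
v_h=\Ad_\sm^h v_0-h\,\sm^{-1}d\sm .
\]
The form $(\Ad_\se v\wedge v)$ is unchanged if we apply $\Ad_\sm$ to $v$, or add a $\ft$-valued form to $v$. Therefore, by Lemma \ref{abelian},
\[
I^\infty-I^0=\Theta_0-\Theta_h=2h\,(\sm^{-1}d\sm\wedge\eta)=-2h\,\mu_y^\ast\Om .
\]
Comparison with (\ref{first}) completes the proof.
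\end{proof}

\subsection{Anti-symmetry and reality.}\label{real}

For $y>0$, initial values at $y$ identify $T_\R\times\ft_\R$ with the set of elements of $\Sol_G$ which are regular at $y$; this is part of the proof below. We use these identifications as charts.

\begin{theorem}\label{main}
Let $G$ be any simply connected complex simple Lie group. The charts of initial values, with the form $\frac{2\pi}h(dp\wedge g^{-1}dg)$, make $\Sol_G$ a real analytic symplectic manifold of dimension $2r$. The monodromy map is a symplectomorphism
\[
\Sol_G\longrightarrow(\cS_G,\ \im\Om).
\]
Thus $\Sol_G$ is a real symplectic groupoid over the space of Stokes data $\cM_G\cong\R^r$.
\end{theorem}

\begin{proof}
As $\mu_y$ is injective, Proposition \ref{equiv} shows that $\mu_y(g,p)\in\cS_G$ if and only if $(g,p)\in T_\R\times\ft_\R$. Hence a meromorphic solution whose initial values at one point lie in $T_\R\times\ft_\R$ is real, and the bijection of Theorem \ref{RH} restricts to a bijection $\Sol_G\to\cS_G$. In the chart at $y$ this map is the restriction of $\mu_y$, which is a real analytic diffeomorphism onto an open subset of $\cS_G$. By Theorem \ref{symp} it pulls $\im\Om$ back to the stated form. The last statement follows from Proposition \ref{groupoid}.
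\end{proof}

In terms of $w$ and $x=|t|$, the symplectic form is $\frac{4\pi}h\big(d(xw_x)\wedge dw\big)$. The groupoid product is a superposition law: two solutions with the same Stokes data determine a third, whose connection matrix is the product of theirs.

The involution $c$ was not used to define $\cS_G$. It imposes no further condition:

\begin{proposition}\label{creal}
Every $(E,M)\in\cS_G$ satisfies $c(M)=M$ and $E\,c(E)=1$. Moreover, if $(E,M)=\mu_y(g,p)$, then $E=F^{-1}g\,c(F)$ for some $F\in G$.
\end{proposition}

\begin{proof}
By Theorem \ref{main} we can write $(E,M)=\mu_y(g,p)$ with $(g,p)\in T_\R\times\ft_\R$. Then $c(g)=g^{-1}$ and $c(p)=-p$. Let $\ze^\ast=1/(y\bar\ze)$, with $\arg\ze^\ast=\arg\ze$. We have $-\Ad_g\,c(A(\ze^\ast))=A(\ze)$. So $g\,c(\Phi^0_\phi(\ze^\ast))$ solves (\ref{lin}), and its expansion at $\infty$ shows that
\[
\Phi^\infty_\phi(\ze)=g\,c(\Phi^0_\phi(\ze^\ast)).
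\]
As $c(P)=P$ and $(\om\ze)^\ast=\om\ze^\ast$, (\ref{defM}) gives $c(M)=M$. Taking $\ze=\ze^\ast$ and $F=\Phi^0_\phi(\ze)$ gives $E=F^{-1}g\,c(F)$, and hence $E\,c(E)=1$.
\end{proof}

\begin{remark}
In the normalization of \cite{GH26}, a point of $\Sloc$ is a pair $(\tilde E,\tilde M)$ in which $\tilde M$ is a real matrix. On $\SL_{n+1}\C$, $c$ differs from complex conjugation by an inner automorphism. So Proposition \ref{creal} shows that $(\overline{\tilde E},\tilde M)$ is conjugate to $(\tilde E^{-1},\tilde M)$. The centralizer of $\tilde M$ is abelian, hence $\overline{\tilde E}=\tilde E^{-1}$. This is the condition discussed in \cite{GH26}, Remark 3.3.
\end{remark}

\subsection{Connected components.}\label{comp}

Let $D=\{\ve\in T_\R\mid\ve^2=1\}\cong\{\pm1\}^r$. Each $g\in T_\R$ is uniquely of the form $\ve e^{2w}$ with $\ve\in D$ and $w\in\ft_\R$. We call $\ve$ the {\em sign} of $g$, and put
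\[
\cS_\ve=\{\mu_y(\ve e^{2w},p)\mid y>0,\ w,p\in\ft_\R\}.
\]
These sets are connected. By Theorem \ref{main} they are open and cover $\cS_G$. Two of them meet when some solution takes both signs.

To study changes of sign, we index the $\nu$-orbits in $\{0,\dots,l\}$ by $j$. Let $\bar\al_j$ be the common restriction to $T^\si$ of the roots in the orbit $j$. Let $\bar\al_j^\vee$ be the sum of their coroots, doubled if the orbit consists of two adjacent nodes. We regard $\bar\al_j^\vee$ both as an element of $\ft_\R$ and as a homomorphism $\C^\ast\to T^\si$. Then $\bar\al_j(\bar\al_j^\vee)=2$. For $j\ne k$ the numbers $n_{jk}=-\bar\al_j(\bar\al_k^\vee)$ are nonnegative integers, and $n_{jk}=0$ if and only if $n_{kj}=0$. With $s=\log y$, and a dot for $d/ds$, equation (\ref{toda}) for $g\in T^\si$ becomes
\begin{equation}\label{folded}
\tfrac{d}{ds}(\dot g\,g^{-1})=-e^s\sum_jK_j\,\bar\al_j(g)^{-1}\,\bar\al_j^\vee
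\end{equation}
with constants $K_j>0$. Their values are immaterial. They can be changed to any other positive values by translating $s$ and multiplying $g$ by a constant in $\exp\ft_\R$.

\begin{lemma}\label{cross}
If $\ve\in D$ and $\bar\al_i(\ve)=1$, then $\cS_\ve$ meets $\cS_{\ve\bar\al_i^\vee(-1)}$.
\end{lemma}

\begin{proof}
Put $g=\ve\prod_j\bar\al_j^\vee(\tau_j)$. Then (\ref{folded}) holds if, for all $j$,
\begin{equation}\label{hirota}
\tfrac{d^2}{ds^2}\log\tau_j=-V_j/\tau_j^2,\qquad
V_j=K_je^s\,\bar\al_j(\ve)\prod_{k\ne j}\tau_k^{n_{jk}}.
\end{equation}
We shall find a real analytic solution near $s=0$ in which $\tau_i$ has a simple zero and all other $\tau_j$ are positive.

The function $V_i$ is then positive and does not involve $\tau_i$. Put $f=\sqrt{V_i}$ and $\tau_i=fu$. The equations (\ref{hirota}) with $j\ne i$ imply that
\[
\tfrac{d^2}{ds^2}\log f=-\tfrac12\sum_{k\ne i}n_{ik}V_k/\tau_k^2=uN .
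\]
Here $N$ is an analytic function of $s$, $u$ and the $\tau_k$ with $k\ne i$, because $V_k$ is divisible by $\tau_i$ whenever $n_{ik}\ne0$. The equation with $j=i$ becomes
\[
u\ddot u-\dot u^2+1=-u^3N .
\]
If $\dot u=1+u^2z$, the left side equals $u^3(\dot z+uz^2)$. So it suffices to solve
\[
\dot u=1+u^2z,\qquad \dot z=-uz^2-N
\]
together with (\ref{hirota}) for $j\ne i$. This system is real analytic at $u=0$, $\tau_j=1$. Take a real solution with these values at $s=0$.

The resulting $g$ is meromorphic near $s=0$. Its sign is $\ve$ for small $s>0$, and $\ve\bar\al_i^\vee(-1)$ for small $s<0$. It agrees with an element of $\Sol_G$ for small $s>0$, and hence on both sides of $0$.
\end{proof}

The Galois cohomology of the split real form of $G$ is the set
\[
H^1(\R,G)=\{z\in G\mid z\,c(z)=1\}\big/\big(z\sim F^{-1}z\,c(F),\ F\in G\big).
\]
Recall that $G_0$ is the split form of $G$, except in types $D_{2k+1}$ ($k\ge2$) and $E_6$, where it is the split simply connected group of type $B_{2k}$ and $F_4$, respectively.

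\begin{theorem}\label{components}
There is a bijection $\pi_0(\Sol_G)=\pi_0(\cS_G)\cong H^1(\R,G_0)$. When $G_0$ has the same type as $G$, it sends $(E,M)$ to the class of $E$. The number of components is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
A_n,\ C_n & 1\\
B_n & \lfloor n/2\rfloor+2\ \text{ if } n\equiv0,3,\quad \lceil n/2\rceil\ \text{ if } n\equiv1,2 \pmod 4\\
D_{2k} & k+3\ \text{ if $k$ is even},\quad k\ \text{ if $k$ is odd}\\
D_{2k+1} & k+2\ \text{ if $k$ is even},\quad k\ \text{ if $k$ is odd}\\
E_7,\ G_2 & 2\\
E_6,\ E_8,\ F_4 & 3
\end{array}
\]
Thus $\Sol_G$ is connected if and only if $G$ has type $A$ or $C$. In particular $\Sloc$ is connected for every $n$.
\end{theorem}

\begin{proof}
{\em (i) Type $A_n$.} Here $H^1(\R,\SL_{n+1})$ is trivial, so we must show that $\cS_G$ is connected. An element $\diag(\ve_0,\dots,\ve_n)$ of $D$ has $\ve_i=\ve_{n-i}$. It is determined by the arbitrary signs $\ve_0,\dots,\ve_{r-1}$, where $r=\lfloor\frac{n+1}2\rfloor$. Lemma \ref{cross} for the node $0$ allows us to change $\ve_0$ without changing the component. For the orbit of the node $i$, $1\le i\le r-1$, it allows us to change both $\ve_{i-1}$ and $\ve_i$ when they are equal. On the sequence $(-1)^i\ve_i$, these operations change the first term, and interchange adjacent terms. So they connect any two signs.

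{\em (ii) The types with $\nu$ trivial.} Here $D$ is the group of all elements of $T$ of square $1$, and $\si$ is conjugation by $J=\exp(\pi\ii x_0)$. The element $J^2$ is central, and the Weyl group $W$ acts on $DJ=\{k\in T\mid k^2=J^2\}$. The simple reflections act by
\[
s_i(\ve J)=\ve J\,\al_i^\vee(-\al_i(\ve)).
\]
So $s_i$ either fixes $\ve J$ or changes $\ve$ as in Lemma \ref{cross}. Hence $\ve J\mapsto\cS_\ve$ induces a surjection $DJ/W\to\pi_0(\cS_G)$.

By Proposition \ref{creal}, $(E,M)\mapsto[E]$ is a map $\cS_G\to H^1(\R,G)$. On $\cS_\ve$ it has the constant value $[\ve]$, since $E\sim g=e^w\ve\,c(e^{-w})$. The sets $\cS_\ve$ form an open cover, so the map is locally constant. We obtain maps
\[
DJ/W\longrightarrow\pi_0(\cS_G)\longrightarrow H^1(\R,G),
\]
of which the first is surjective. Both are bijective if their composite $\ve J\mapsto[\ve]$ is.

The bijectivity of the composite is known (see \cite{BE16}), and we recall the proof. The substitution $k=zJ$ identifies $H^1(\R,G)$ with the set of solutions of $k\rho(k)=J^2$, modulo $k\sim F^{-1}k\rho(F)$. Let $k=e^Xv$ be the polar decomposition, with $v$ in the compact group $G^\rho$ and $\rho X=-X$. Its uniqueness gives $v^2=J^2$ and $\Ad_vX=X$, so $k=e^{X/2}v\rho(e^{-X/2})\sim v$. It also shows that $v'=e^Xve^X$, with $v,v'\in G^\rho$ and $\rho X=-X$, implies $v'=v$. Hence two elements of $G^\rho$ are equivalent exactly when they are conjugate in $G^\rho$. The conjugacy classes of elements of $G^\rho$ with square $J^2$ are given by $DJ/W$.

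{\em (iii) Types $D_{2k+1}$ and $E_6$.} The torus $T^\si$, with the $\bar\al_j$ and $\bar\al_j^\vee$, is the maximal torus of the simply connected group of type $B_{2k}$ or $F_4$, with its simple roots, its lowest root and their coroots. So (\ref{folded}) is the equation of that group, up to the immaterial constants $K_j$. The two spaces of real meromorphic solutions, with their charts, are therefore the same, and (ii) applies.

{\em (iv) The table.} Let $Q^\vee$ be the coroot lattice. In case (ii), $DJ$ consists of the elements $\exp(\pi\ii\la)$ with $\la\in x_0+Q^\vee$. The fundamental alcove parametrizes the conjugacy classes of $G^\rho$. So we must count the dominant $\la\in x_0+Q^\vee$ with $-\al_0(\la)\le2$.

In type $C_n$ the only one is $(\frac12,\dots,\frac12)$. In type $B_n$ they are those vectors among $(1,\dots,1,0,\dots,0)$ (with $0$ to $n$ ones) and $(2,0,\dots,0)$ whose sum has the parity of $n(n+1)/2$. In type $D_{2k}$ we add $(1,\dots,1,-1)$ to this list, and the sum must have the parity of $k$. In types $G_2,F_4,E_8$ they are $0$ and the fundamental coweights with $q_i=2$. In type $E_7$ they are the fundamental coweights $\varpi_2^\vee,\varpi_7^\vee$, in Bourbaki's numbering.
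\end{proof}

\begin{remark}
One of the extra components has a simple meaning in types $G_2,F_4,E_8$. There $J\in D$, and $J\cdot J=1$ is fixed by $W$, so $\cS_J$ is a component by itself. On it every $\al_i(g)$ is negative. It consists of the solutions of the Toda equations with the sign opposite to that in (\ref{ost}).
\end{remark}

\subsection{Solutions with real $w$.}\label{positive}

The monodromy data of the local solutions of (\ref{ost}), in the strict sense that $w$ is real on some interval, form the connected open set $\cS_1$ of sign $\ve=1$. By Theorem \ref{components}, $\cS_1$ is not dense in $\cS_G$ when $G$ is not of type $A$ or $C$. For $\SL_{2r}\C$ and $\mathrm{Sp}_{2r}\C$, the constant solution $g=-1$ shows that $\cS_1\ne\cS_G$. There is, however, a case in which nothing has to be added.

\begin{proposition}\label{sl3}
For $G=\SL_3\C$ we have $\cS_1=\cS_G$.
\end{proposition}

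\begin{proof}
Write $g=\diag(f,1,f^{-1})$. Equation (\ref{toda}) is
\[
\tfrac{d^2}{ds^2}\log f=e^s(f^2-f^{-1}).
\]
Suppose that $f<0$ at all regular points. Comparison of leading terms shows that any pole of $f$ is simple. As $f$ does not change sign, it has no real poles. At a real zero of $f$ the left side would tend to $-\infty$, whereas the right side is positive. So $u=\log(-f)$ is smooth on $\R$, and $\ddot u=e^s(e^{2u}+e^{-u})$. For $s\ge0$ this gives $\ddot u\ge\max(1,e^{2u})$, which forces $u$ to blow up in finite time. This is a contradiction.
\end{proof}

\begin{remark}
For $\SL_2\C$ the complement of $\cS_1$ is a segment on which $E=-1$ (\cite{GHe17}; \cite{GH26}, Remark 3.2). The analogous statement fails for $\SL_4\C$. If $f$ is a real solution of $\frac{d^2}{ds^2}\log f=e^s(f^2+f^{-2})$, then $g=\diag(f,-f^{-1},-f,f^{-1})$ is a real solution of (\ref{toda}) which never has sign $1$. By Theorem \ref{main} these solutions form a symplectic surface in $\cS_G\setminus\cS_1$, and this cannot lie in the Lagrangian surface $E=-1$. We do not know whether $\cS_1$ is always dense in types $A$ and $C$.
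\end{remark}

\end{document}
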